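\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Center conditions and cyclicity of nilpotent singular points
in planar switching systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the centers of planar analytic switching systems at every
monodromic point where the two vector fields have simple contact with the
switching line. This class contains folds, elementary foci, and nilpotent
points of any multiplicity whose eigendirection is transversal to the line.
Such a point is a center if and only if its two halves are pull-backs of one
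analytic system. For equal multiplicities this means analytic reversibility.
The Lyapunov constants can be replaced by algebraic expressions computed
without integration. These give the exact cyclicity of a focus under
perturbations that preserve its type, and they show that in each degree the
centers form a semialgebraic set. We then prove that every nilpotent center of
this class is a limit of linear type centers, and we give conditions for the
converse. This identifies perturbations with which the generalized
Poincar\'e--Lyapunov method finds all centers. The contact hypothesis cannot be
removed: without it, the nilpotent centers of cubic switching systems do not
form a semialgebraic set.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Models with dry friction, relays or thresholds lead to differential equations
whose right-hand side jumps across a curve \cite{Bernardo,Filippov}. An analytic
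curve can be straightened locally, so the basic planar case is the switching
system
\begin{equation}\label{sys}
(\dot x,\dot y)=
\begin{cases}
\big(P^+(x,y),\,Q^+(x,y)\big), & \text{if } y>0,\\
\big(P^-(x,y),\,Q^-(x,y)\big), & \text{if } y<0,
\end{cases}
\end{equation}
where $P^\pm$ and $Q^\pm$ are real analytic near the origin. When the nearby
orbits turn around the origin, two questions arise. The center problem asks
whether these orbits are closed. The cyclicity problem asks how many limit
cycles can be created there by a perturbation.

For a single analytic vector field with nonzero linear part, the center problem
has a complete theory. The Poincar\'e--Lyapunov theorem covers elementary
points. Nilpotent centers are reversible, by the results of Moussu \cite{Moussu}
and of Berthier and Moussu \cite{BM}, and they are limits of linear type centers
\cite{GGL,GGGL}. In both cases the center conditions are algebraic. Ilyashenko
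\cite{Ilyashenko} showed that algebraicity fails when the linear part is zero.

For switching systems, most of what is known concerns elementary foci and folds.
Their Lyapunov constants were studied in \cite{CGP,GT2003}, and were used to
find centers and limit cycles of quadratic and cubic families in
\cite{CZ,TY,GYC}. A normal form approach is developed in \cite{CLL}, and a
Poincar\'e--Lyapunov characterization of fold-fold centers is given in
\cite{Fold}. Discontinuous Li\'enard equations are treated in \cite{CPG}.

Nilpotent points are harder. A monodromic point of \eqref{sys} may be made of
two cusps, or of two halves with different multiplicities; see \cite{BMP}. Its
return map is then a series in a fractional power of the coordinate, with
transcendental coefficients. To avoid this series, the papers
\cite{CHY,CLY,CLTY} use a generalized Poincar\'e--Lyapunov method. One perturbs
the nilpotent point into a point of linear type, and requires the Lyapunov
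constants of the perturbed system to vanish. In this way Chen, Li, Tian and Yu
\cite{CLTY} found six bi-center conditions for a class of $Z_2$-equivariant
cubic systems. They asked whether their perturbation produces all the center
conditions, and which perturbations should be used to find them all. The smooth
theory does not answer this, because the two vector fields in \eqref{sys} are
unrelated and each of them is followed for only half a turn.

The aim of this paper is to give a general theory of the center problem for such
points, with no restriction on the degree or on the multiplicities. Our only
assumption is that both vector fields have simple contact with the switching
line. For a nilpotent point this says that the line is not the eigendirection,
which is the situation in \cite{CLTY}. We prove the following.
\begin{itemize}
\item Every center comes from one mechanism: its two halves are pull-backs of a
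common analytic system. This extends the Berthier--Moussu theorem to switching
systems (Theorem \ref{ThmA}).
\item The center problem is algebraically solvable. The same algebraic constants
decide the stability of a focus and its cyclicity within its type (Theorem
\ref{ThmB}).
\item Every nilpotent center is a limit of linear type centers. In each degree,
polynomial perturbations of bounded degree and finitely many Lyapunov constants
detect all the centers (Theorem \ref{ThmC}). The linear parts of the two halves
must be allowed to vary independently, and a limit of linear type centers can be
a focus (Examples \ref{ExMiss} and \ref{ExFalse}).
\item Without simple contact, reversibility and algebraic solvability both fail
for nilpotent cubic systems (Theorem \ref{ThmD}).
\end{itemize}

The proofs build on two known ideas. The first is the analytic reduction to a
Li\'enard system, due to Str\'o\.zyna and \.Zo\l\k{a}dek \cite{SZ} for nilpotent
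points and contained in Loray's preparation theorem \cite{Loray}. We need a
version that fixes every point of the switching line, since only then can the
two halves be reduced separately. We also need its dependence on the
coefficients, so we give a direct proof. The second is the comparison of the
damping at equal values of the potential. For Li\'enard equations this is
Cherkas' criterion \cite{Cherkas}; see \cite{CPG} for the discontinuous case and
\cite{CL,GT1999} for its use through multiplicities.

Section 2 fixes the notation and states the results. Section 3 contains the
reduction and a formula for the displacement function. The four theorems are
proved in Sections 4, 5 and 6, and Section 7 lists some questions that remain
open.

\section{Simplification of system \eqref{sys} and the main results}

We reflect the lower system in the $x$-axis and reverse its time. Thus we study,
in the half-plane $y\ge0$, the two vector fields
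\begin{equation}\label{mirror}
Z^+=\big(P^+(x,y),\,Q^+(x,y)\big),\qquad
Z^-=\big(-P^-(x,-y),\,Q^-(x,-y)\big).
\end{equation}
A field $Z=(P,Q)$ \emph{has a half-return map} $\Upsilon$ if, for small $x>0$,
the orbit from $(x,0)$ enters $y>0$ and comes back to the axis at
$(\Upsilon(x),0)$ with $\Upsilon(x)<0$, along an arc that shrinks to the origin
as $x\to0$. The origin of \eqref{sys} is \emph{monodromic} if $Z^+$ and $Z^-$
have half-return maps $\Upsilon^+$ and $\Upsilon^-$. The displacement function
is
$$
d(x)=\Upsilon^+(x)-\Upsilon^-(x).
$$
Its zeros correspond to the closed orbits near the origin, and the origin is a
center if $d\equiv0$.

We say that $Z$ has \emph{simple contact} if
\begin{equation}\label{contact}
Q(0,0)=0,\qquad Q_x(0,0)>0,
\end{equation}
and that \eqref{sys} has simple contact if both $Z^+$ and $Z^-$ do. The sign in
\eqref{contact} only fixes the sense of rotation. If the linear part of $Z$ at a
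singular point is nilpotent, then $Q_x(0,0)=0$ holds exactly when the $x$-axis
lies in its kernel.

\begin{proposition}\label{Prop}
Let $Z=(P,Q)$ be analytic and satisfy \eqref{contact}.
\begin{enumerate}
\item[\rm(a)] There are analytic functions $X(x,y)$, $F(y)$ and $G(y)$, with
$X(x,0)=x$ and $F(0)=G(0)=0$, such that in the coordinates $(X,y)$ the field $Z$
is a positive analytic multiple of
\begin{equation}\label{lienard}
\dot X=-G'(y),\qquad \dot y=X-F(y).
\end{equation}
Each Taylor coefficient of $F$ and $G$ is a polynomial over $\mathbb Q$ in
$1/Q_x(0,0)$ and finitely many Taylor coefficients of $P$ and $Q$. If $Z$
depends analytically on parameters, so do $X$, $F$ and $G$.
\item[\rm(b)] The field $Z$ has a half-return map if and only if
\begin{equation}\label{mono}
G(y)=c\,y^m+O(y^{m+1}),\quad c>0,\qquad\text{and}\qquad
\lim_{y\to0^+}\frac{F(y)^2}{G(y)}<8 .
\end{equation}
Here $m-1$ is the intersection multiplicity of $P=0$ and $Q=0$ at the origin.
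\end{enumerate}
\end{proposition}

Under \eqref{mono}, the origin is an invisible fold if $m=1$, an elementary
focus or center if $m=2$, and a nilpotent point if $m\ge3$. The value $m=3$
gives a cusp.

Now let the origin of \eqref{sys} be monodromic with simple contact. Apply
Proposition \ref{Prop} to $Z^\pm$ to get $X^\pm$, $F^\pm$, $G^\pm$, $c^\pm$ and
$m^\pm$. We call $(m^+,m^-)$ the \emph{type} of the origin, and put
$$
e=\gcd(m^+,m^-),\qquad N=\operatorname{lcm}(m^+,m^-).
$$
Let $\eta^\pm(y)$ be the analytic coordinate with $G^\pm=(\eta^\pm)^{m^\pm}$ and
$(\eta^\pm)'(0)>0$. Write $F^\pm=\widetilde F^\pm(\eta^\pm)$, and define
\begin{equation}\label{W}
A^\pm(t)=\widetilde F^\pm\big(t^{N/m^\pm}\big),\qquad
A^+(t)-A^-(t)=\sum_{j}W_j\,t^j .
\end{equation}
Thus $A^\pm(t)$ is the value of $F^\pm$ at the height $y>0$ where $G^\pm=t^N$.
We call the numbers $W_j$ the \emph{algebraic Lyapunov constants}. By
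\eqref{mono}, $W_j=0$ unless $j$ belongs to
$$
\mathcal J=\{\,j\ge N/2:\ j \text{ is a multiple of } N/m^+ \text{ or of } N/m^-\,\}.
$$

\begin{theorem}\label{ThmA}
Let the origin of \eqref{sys} be monodromic with simple contact. The following
are equivalent.
\begin{enumerate}
\item[\rm I.] The origin is a center.
\item[\rm II.] $W_j=0$ for all $j$.
\item[\rm III.] There are an analytic function $\mathcal A$ and analytic maps
$\Phi^\pm=(X^\pm,S^\pm)$, where $X^\pm(x,0)=x$ and $S^\pm$ is $y^{m^\pm/e}$ times
a function positive at the origin, which send the orbits of $Z^\pm$ in $y>0$ to
orbits of the single system
\begin{equation}\label{model}
\dot X=-e\,S^{e-1},\qquad \dot S=X-\mathcal A(S).
\end{equation}
\end{enumerate}
If $m^+=m^-$, they are also equivalent to analytic reversibility: some analytic
local diffeomorphism fixes each point of the switching line, exchanges the
half-planes, and sends the orbits of the upper system to those of the lower
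system with time reversed. If $e=1$, they are equivalent to the existence of
nonconstant analytic first integrals of the two systems that agree on the
switching line.
\end{theorem}

For instance, a center made of two cusps is always reversible. A center made of
a cusp and a nilpotent point of multiplicity three has type $(3,4)$ or $(4,3)$,
so both of its halves are analytically integrable.

\begin{theorem}\label{ThmB}
Let the origin of \eqref{sys} be monodromic with simple contact.
\begin{enumerate}
\item[\rm(a)] If $W_k$ is the first nonzero constant, the origin is a focus,
stable for $W_k>0$ and unstable for $W_k<0$. Its cyclicity in analytic families
that keep it monodromic, with simple contact and of the same type, is exactly
$\#\{j\in\mathcal J: j<k\}$.
\item[\rm(b)] For each $n$ there is $J(n)$ such that a polynomial system of
degree at most $n$ has a center if and only if $W_j=0$ for $j\le J(n)$. The
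systems of degree at most $n$ having a center with simple contact at the origin
form a semialgebraic set defined over $\mathbb Q$.
\end{enumerate}
\end{theorem}

The origin is of \emph{linear type} if it is a singular point of both $Z^\pm$
with nonzero purely imaginary eigenvalues. Then $d(x)=\sum V_jx^j$ is analytic,
and the $V_j$ are the usual Lyapunov constants, up to sign.

\begin{theorem}\label{ThmC}
Let the origin of \eqref{sys} be monodromic with simple contact. Assume that it
is a singular point with zero trace of both $Z^\pm$, as happens when both halves
are nilpotent.
\begin{enumerate}
\item[\rm(a)] The origin is a center if and only if \eqref{sys} is the member
$\varepsilon=0$ of an analytic family such that, for small $\varepsilon\ne0$,
the origin is a linear type center and a fixed neighborhood of it contains no
singular point off the switching line.
\item[\rm(b)] If $m^+$ or $m^-$ is odd, the requirement on the other singular
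points can be dropped.
\item[\rm(c)] For each $n$ there is $K=K(n)$ with the following property. Let
\eqref{sys} be polynomial of degree at most $n$. If the origin is a center, then
\eqref{sys} is the member $\varepsilon=0$ of an analytic family of polynomial
systems of degree at most $K$ in which, for small $\varepsilon\ne0$, the origin
is of linear type and $V_1=\dots=V_K=0$. The converse holds if $m^+$ or $m^-$ is
odd.
\end{enumerate}
\end{theorem}

In particular, the converse statements apply whenever one half is a cusp. The
last theorem concerns nilpotent points whose eigendirection is the switching
line.

\begin{theorem}\label{ThmD}
For $a\ge0$ and $b\in\mathbb R$, the origin of the cubic system
\begin{equation}\label{cubic}
(\dot x,\dot y)=
\begin{cases}
\big(-y+bx^3,\ x^3+axy+2bx^2y\big), & \text{if } y>0,\\
\big(-y-x^3,\ x^3-2x^2y\big), & \text{if } y<0,
\end{cases}
\end{equation}
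is monodromic, and both halves are nilpotent. The parameters $(a,b)$ for which
it is a center form a set that is not semialgebraic. For $a>0$ these centers are
not analytically reversible in the sense of Theorem {\rm\ref{ThmA}}.
\end{theorem}

\section{The Li\'enard form and the displacement function}

\subsection{The proof of Proposition \ref{Prop}(a)}

Let $x=x_0(y)$ be the curve $Q=0$ and put $w=x-x_0(y)$. Then $Q=wU$ with
$U(0,0)>0$, and $w=x$ on the switching line. After division by $U$ the system is
$$
\dot y=w,\qquad \dot w=R(w,y),\qquad R=P/U-x_0'(y)\,w .
$$
We look for a coordinate $\xi=w\,\psi(w,y)$, with $\psi(w,0)=1$, in which the
orbits satisfy $d\xi/dy=-g(y)/\xi-f(y)$. This is the equation
\begin{equation}\label{psi}
w^2\psi_y+\Lambda+f(y)\,w=0,\qquad
\Lambda=(\psi+w\psi_w)R+\frac{g(y)}{\psi}.
\end{equation}
For a series $h(w,y)$, let $Dh=\big(h-h(0,y)-h_w(0,y)w\big)/w^2$. Separating the
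terms of order $0$, $1$ and at least $2$ in $w$, we see that \eqref{psi} is
equivalent to
\begin{equation}\label{rec}
g=-\psi(0,y)^2R(0,y),\qquad f=-\Lambda_w(0,y),\qquad \psi_y=-D\Lambda .
\end{equation}
The last equation determines the coefficient of $y^{j+1}$ in $\psi$ from those
of $y^0,\dots,y^j$. So there is a unique formal solution. Every Taylor
coefficient of $\psi$, $f$ and $g$ is a polynomial over $\mathbb Q$ in finitely
many coefficients of $R$. The latter are polynomials over $\mathbb Q$ in
$1/Q_x(0,0)$ and the coefficients of $P$ and $Q$.

To prove convergence, let $R$ be holomorphic and bounded for $|w|,|y|<2r_0$. By
\eqref{rec}, the coefficient of each $y^j$ in $\psi$ is holomorphic for
$|w|<2r_0$. For a series $h=\sum h_{ij}w^iy^j$ with this property, put
$$
M[h](s,y)=\sum|h_{ij}|\,(r_0+s)^iy^j .
$$
Write $\ll$ for the coefficientwise inequality of power series in $(s,y)$. Then
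$M$ is subadditive and submultiplicative for $\ll$, and
$$
M[h(0,y)]\ll M[h],\qquad M[wh_w]=(r_0+s)\,\partial_sM[h],\qquad
M[Dh]\ll r_0^{-2}M[h].
$$
The last relation follows from $(r_0+s)^i\ll r_0^{-2}(r_0+s)^{i+2}$. Hence
$\Psi=M[\psi-1]$ satisfies $\Psi(s,0)=0$ and
\begin{equation}\label{major}
\Psi_y\ll r_0^{-2}M[R]\Big(1+\Psi+(r_0+s)\Psi_s+\frac{(1+\Psi)^2}{1-\Psi}\Big).
\end{equation}
By the Cauchy--Kovalevskaya theorem, the equation obtained from \eqref{major} by
putting $=$ for $\ll$ has an analytic solution $\Psi^*$ with $\Psi^*(s,0)=0$.
The right-hand side is a series in $s$, $y$, $\Psi$ and $\Psi_s$ with
nonnegative coefficients. Induction on the power of $y$ therefore gives
$\Psi\ll\Psi^*$. Taking $s=0$ shows that $\psi$ converges for $|w|\le r_0$ and
small $|y|$.

In an analytic family we replace $M[R]$ by one majorant valid for all small
complex parameters. The convergence is then uniform, so $\psi$ is analytic in
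the parameters.

In the coordinates $(\xi,y)$, the field $Z$ is $U/\psi$ times the field
$\dot\xi=-g-f\xi$, $\dot y=\xi$. Put
$$
F=\int_0^yf,\qquad G=\int_0^yg,\qquad X=\xi+F(y).
$$
Then $X(x,0)=x$, and we obtain \eqref{lienard}. \qed

\subsection{The proof of Proposition \ref{Prop}(b)}

By \eqref{rec}, $g$ is a unit times $P(x_0(y),y)$. This gives the statement
about the intersection multiplicity.

Suppose that $Z$ has a half-return map. The highest point of a small returning
arc lies on $X=F(y)$, and there $\ddot y=-g(y)\le0$. Also $g(y)\neq0$ there,
since the point is not singular. So $g$ is positive at arbitrarily small heights,
and $G=cy^m+\cdots$ with $c>0$. In the variable $r=\sqrt{G(y)}$, the orbits in
$y>0$ are those of
\begin{equation}\label{sqrt}
\dot X=-2r,\qquad \dot r=X-B(r),
\end{equation}
where $B(r)=F(y)$ is a convergent series in a fractional power of $r$.

Assume that $\lim F^2/G\ge8$. Changing the signs of $X$ and of time if
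necessary, we may take $F>0$ for small $y>0$. Then
$B(r)\ge\sqrt8\,r-Cr^{1+\sigma}$ for some $C,\sigma>0$. Let $L=\log(1/r)$ and
$h(r)=\sqrt2\,r\,\big(1+\frac1{2L}\big)$. On the curve $X=h(r)$, for small
$r>0$,
$$
\frac{d}{dt}\big(X-h(r)\big)=h'(r)\big(B(r)-h(r)\big)-2r
\ge\frac{r}{2L^2}-O\Big(\frac r{L^3}\Big)>0 .
$$
A small arc that starts on the positive half-axis thus stays in $X>h(r)$. It
cannot reach the negative half-axis, which is a contradiction. So \eqref{mono}
holds.

Conversely, assume \eqref{mono}. Let $N$ be a multiple of $m$, define $t\ge0$ by
$G(y)=t^N$, and write $F(y)=A(t)=\sum_{j\ge N/2}a_jt^j$. The orbits in $y>0$
become those of $\dot X=-Nt^{N-1}$, $\dot t=X-A(t)$. The scaling
$X=\varrho^Nu$, $t=\varrho^2T$, with a change of time, turns this into
\begin{equation}\label{scaled}
\dot u=-NT^{N-1},\qquad
\dot T=u-\sum_{j\ge N/2}a_j\,\varrho^{2j-N}T^j ,
\end{equation}
which is analytic in $\varrho$ at $\varrho=0$.

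Put $\beta=a_{N/2}$ if $N$ is even and $\beta=0$ otherwise, so that $\beta^2<8$.
For $\varrho=0$, the variable $r=T^{N/2}$ takes the orbits of \eqref{scaled} in
$T>0$ to those of the linear focus or center $\dot u=-2r$, $\dot r=u-\beta r$.
So the orbit from $(1,0)$ returns to the negative $u$-axis. It leaves and meets
the axis transversally, because $\dot T=u$ there. Hence for small $\varrho$ it
returns at a point $(\Theta,0)$, where $\Theta<0$ is analytic in $\varrho$ and in
any parameters. Therefore $Z$ has the half-return map
$\Upsilon(\varrho^N)=\varrho^N\Theta$. \qed

\subsection{The displacement function}

\begin{lemma}\label{LemD}
Consider an analytic family of systems \eqref{sys}, with parameter $\lambda$ near
$0$, in which the origin is monodromic, with simple contact and of constant
type. Then
\begin{equation}\label{disp}
d(\varrho^N,\lambda)=\sum_{j\in\mathcal J}c_j(\varrho,\lambda)\,W_j(\lambda)\,\varrho^{2j}.
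\end{equation}
The functions $c_j$ are analytic on a common neighborhood of
$(\varrho,\lambda)=(0,0)$ and positive at its real points. The series converges
uniformly on a complex neighborhood of this point.
\end{lemma}

\begin{proof}
Since $X^\pm(x,0)=x$, the reduction does not change the half-return maps. For
$0\le\tau\le1$, let $Y_\tau$ be the field \eqref{scaled} formed with
$A=A^-+\tau(A^+-A^-)$. Write its second component as $u-B_\tau(T)$. The
condition $\beta^2<8$ is convex, so it holds for all $\tau$. Let
$\gamma_\tau(s)=(u(s),T(s))$ be the solution that starts at $(1,0)$. It returns
at a time $s_1$ to a point $(\Theta,0)$, and $s_1$ and $\Theta$ are analytic in
$(\varrho,\lambda,\tau)$.

The function $\omega(s)=\det\big(Y_\tau(\gamma_\tau),\partial_\tau\gamma_\tau\big)$
vanishes at $s=0$. By the variational equation,
$$
\omega'=(\operatorname{div}Y_\tau)\,\omega+\det(Y_\tau,\partial_\tau Y_\tau)
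=-B_\tau'(T)\,\omega+NT^{N-1}\partial_\tau B_\tau(T).
$$
Differentiating $\gamma_\tau(s_1)=(\Theta,0)$ in $\tau$ gives
$\omega(s_1)=-\Theta\,\partial_\tau\Theta$. We also have
$\partial_\tau B_\tau=\sum W_j\varrho^{2j-N}T^j$ and
$d(\varrho^N,\lambda)=\varrho^N\int_0^1\partial_\tau\Theta\,d\tau$. This proves
\eqref{disp} with
$$
c_j=\int_0^1\frac{N}{-\Theta}\int_0^{s_1}
\exp\Big(-\int_s^{s_1}B_\tau'(T(\sigma))\,d\sigma\Big)\,T(s)^{N-1+j}\,ds\,d\tau>0 .
$$
All the functions in this integral extend holomorphically and boundedly to small
complex $(\varrho,\lambda)$. So $|c_j|\le C^{j+1}$ for some $C$. Cauchy's
estimates give a similar bound for $|W_j|$, and the series converges uniformly
for small $|\varrho|$.
\end{proof}

\begin{remark}
By \eqref{disp}, the Taylor coefficients of $d(\varrho^N,\lambda)$ up to order
$2k$ generate the same ideal of analytic germs in $\lambda$ as the $W_j$ with
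$j\le k$. Thus Bautin's method can be applied directly to the $W_j$.
\end{remark}

\section{The proofs of Theorems \ref{ThmA} and \ref{ThmB}}

\subsection{The proof of Theorem \ref{ThmA}}

If all the $W_j$ vanish, then $d\equiv0$ by Lemma \ref{LemD}. If $W_k$ is the
first nonzero one, then
\begin{equation}\label{lead}
d(x)=\big(c_k(0)W_k+o(1)\big)\,x^{2k/N},\qquad c_k(0)>0 .
\end{equation}
So I and II are equivalent.

Assume II. Then $A^+=A^-$ is a series in $t^{N/m^+}$ and also a series in
$t^{N/m^-}$. These two exponents are coprime, and their product is $N/e$. Hence
$A^\pm(t)=\mathcal A(t^{N/e})$ with $\mathcal A$ analytic. Put
$S^\pm=(\eta^\pm)^{m^\pm/e}$. Then
\begin{equation}\label{compose}
G^\pm=(S^\pm)^e,\qquad F^\pm=\mathcal A(S^\pm).
\end{equation}
The map $(X,y)\mapsto(X,S^\pm(y))$ takes \eqref{lienard} to $dS^\pm/dy$ times
\eqref{model}, and $dS^\pm/dy>0$ for small $y>0$. This proves III.

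If III holds, each $\Phi^\pm$ is a homeomorphism between neighborhoods of the
origin in the closed upper half-plane, and it is the identity on the axis. So
the points $x$ and $\Upsilon^\pm(x)$ are joined by an arc of an orbit of
\eqref{model}. Hence $\Upsilon^+=\Upsilon^-$, which is I.

If $m^+=m^-$, the maps $\Phi^\pm$ constructed above are analytic local
diffeomorphisms. The map $(\Phi^-)^{-1}\circ\Phi^+$, followed by
$(x,y)\mapsto(x,-y)$, is the required reversing map. Conversely, a reversing map
sends each upper arc to a lower arc with the same end points, so the origin is a
center.

If $e=1$, the origin is a regular point of \eqref{model}. So \eqref{model} has a
nonconstant analytic first integral $H$. The functions $H\circ\Phi^\pm$ are first
integrals of $Z^\pm$, and both equal $H(x,0)$ on the axis.

Conversely, let nonconstant analytic first integrals of $Z^\pm$ have the same
restriction $h(x)$ to the axis. The returning arcs fill an open set, so $h$ is
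not constant. It is therefore injective on a small interval $(-\delta,0)$. From
$h(\Upsilon^+(x))=h(x)=h(\Upsilon^-(x))$ we get $d\equiv0$. \qed

\subsection{The proof of Theorem \ref{ThmB}}

(a) The full return map is $(\Upsilon^-)^{-1}\circ\Upsilon^+$, and $\Upsilon^-$
is decreasing. So the return map moves $x$ towards the origin exactly when
$d(x)>0$. The statement on stability now follows from \eqref{lead}.

Let $j_1<\dots<j_p$ be the elements of $\mathcal J$ smaller than $k$. In a family
of constant type, Lemma \ref{LemD} gives
$$
d(\varrho^N,\lambda)=\sum_{i=1}^pW_{j_i}(\lambda)\,c_{j_i}(\varrho,\lambda)\,\varrho^{2j_i}
+E(\varrho,\lambda)\,\varrho^{2k},
$$
where $E$ is analytic and $E(0,0)\ne0$. Divide by $c_{j_1}\varrho^{2j_1}$ and
differentiate in $\varrho$. The first term disappears. Each of the others keeps
its form: a power of $\varrho$ times a function that does not vanish at $(0,0)$,
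with the same factor $W_{j_i}$ as before. After $p$ such steps only the last term
remains. By Rolle's theorem, $d$ has at most $p$ small positive zeros for small
$\lambda$.

To attain this bound, we perturb the two Li\'enard systems. If $N/m^+$ divides
$j_i$, add $\lambda_i(\eta^+)^{j_im^+/N}$ to $F^+$. Otherwise subtract
$\lambda_i(\eta^-)^{j_im^-/N}$ from $F^-$. For small $\lambda$ this preserves
\eqref{mono} and the type. It gives $W_{j_i}=\lambda_i$ and leaves the other
constants unchanged. Choose $W_k,\lambda_p,\dots,\lambda_1$ with alternating
signs, each $\lambda_i$ sufficiently small compared with the previous term. By
\eqref{disp}, $d$ then has $p$ sign changes, as close to $0$ as we wish. These
zeros are isolated, so they give $p$ limit cycles.

(b) By B\'ezout's theorem $m^\pm\le n^2+1$, so only finitely many types occur.
Fix one of them. By Proposition \ref{Prop}, the systems of degree at most $n$
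that are monodromic of this type form a semialgebraic set defined over
$\mathbb Q$.

The coefficients of the series inverse to $\eta^\pm$ are polynomials over
$\mathbb Q$ in the coefficients of $G^\pm$ and in
$\kappa^\pm=(c^\pm)^{-1/m^\pm}$. Hence all the $W_j$ are polynomials over
$\mathbb Q$ in one finite list of quantities: the coefficients of the system,
$1/Q^\pm_x(0,0)$ and $\kappa^\pm$. By Hilbert's basis theorem, finitely many
$W_j$ generate the ideal of all of them. With Theorem \ref{ThmA} this gives
$J(n)$. The Tarski--Seidenberg theorem eliminates $\kappa^\pm$ and proves the
last statement. \qed

\section{The proof of Theorem \ref{ThmC}}

\subsection{Unfolding a center}

Assume that the origin is a center, so that \eqref{compose} holds. Put
$k^\pm=m^\pm/e$. By hypothesis $m^\pm\ge2$ and $F^\pm=O(y^2)$. We distinguish two
cases.

\medskip
\noindent{\bf(i)} If $k^+\ge2$ and $k^-\ge2$, let
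$$
S^\pm_\varepsilon=(\eta^\pm)^{k^\pm}+\varepsilon^2(\eta^\pm)^2,\qquad
\Gamma_\varepsilon(S)=S^e+\varepsilon^2S .
$$

\noindent{\bf(ii)} If $k^+=1$ or $k^-=1$, then $e\ge2$ and
$\mathcal A(S)=O(S^2)$. Let
$$
S^\pm_\varepsilon=(\eta^\pm)^{k^\pm}+\varepsilon^2\eta^\pm,\qquad
\Gamma_\varepsilon(S)=S^e+\varepsilon^2S^2 .
$$

In both cases define
$$
G^\pm_\varepsilon=\Gamma_\varepsilon(S^\pm_\varepsilon),\qquad
F^\pm_\varepsilon=\mathcal A(S^\pm_\varepsilon).
$$
Form the corresponding systems \eqref{lienard}, multiply them by the positive
factors of Proposition \ref{Prop}, and return to the coordinates $(x,y)$. This
gives an analytic family that equals \eqref{sys} at $\varepsilon=0$.

For $\varepsilon\ne0$, the function $G^\pm_\varepsilon$ starts with a positive
multiple of $y^2$, and $F^\pm_\varepsilon=O(y^2)$. So the origin is of linear
type. For small $y>0$, both halves satisfy
$F^\pm_\varepsilon=\mathcal A\circ\Gamma_\varepsilon^{-1}(G^\pm_\varepsilon)$.
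Hence the two halves have the same orbits in the variables
$(X,G^\pm_\varepsilon)$, and the origin is a center. Finally,
$(G^\pm_\varepsilon)'>0$ on an interval $(0,\delta)$ that does not depend on
$\varepsilon$. So there is no singular point off the line in a fixed
neighborhood. This proves the necessity in (a) and (b).

For (c), take any $K\ge n$ and replace the family by its Taylor polynomial of
degree $K$ in $(x,y)$. The member $\varepsilon=0$ does not change. Neither do
$V_1,\dots,V_K$, which depend only on the terms of degree at most $K$.

\subsection{Passing to the limit}

Consider a family as in (a), and let $F^\pm_\varepsilon$, $G^\pm_\varepsilon$ be
given by Proposition \ref{Prop}. Since there are no singular points off the
line, $(G^\pm_\varepsilon)'>0$ on a fixed interval $(0,\delta]$. The functions
$F^\pm_\varepsilon\circ(G^\pm_\varepsilon)^{-1}$ are therefore analytic on a
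fixed interval $(0,z_0)$. By Theorem \ref{ThmA} they coincide near $0$, hence on
the whole interval. Letting $\varepsilon\to0$ gives $A^+=A^-$, so the origin of
\eqref{sys} is a center. This completes the proof of (a).

For (b) and (c) we use a quantity that is defined for all types at once. Let
$\mathcal O=\mathbb C\{y,v\}$, with maximal ideal $\mathfrak m$, and put
$$
\mu=\dim_{\mathbb C}\mathcal O/I,\qquad
I=\big(G^+(y)-G^-(v),\ F^+(y)-F^-(v)\big).
$$

\begin{lemma}\label{LemMu}
For systems with simple contact the following hold.
\begin{enumerate}
\item[\rm(1)] The condition $\mu\ge K$ is a system of polynomial equations in
finitely many Taylor coefficients of $F^\pm$ and $G^\pm$.
\item[\rm(2)] If the origin is of linear type and $V_1=\dots=V_K=0$, then
$\mu>K$.
\item[\rm(3)] If the origin is monodromic, $m^+$ or $m^-$ is odd, and
$\mu=\infty$, then the origin is a center.
\end{enumerate}
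\end{lemma}

\begin{proof}
(1) Suppose that $\dim\mathcal O/(I+\mathfrak m^K)<K$. Then two consecutive
ideals $I+\mathfrak m^i$ and $I+\mathfrak m^{i+1}$ with $i<K$ are equal.
Nakayama's lemma gives $\mathfrak m^i\subset I$, and so $\mu<K$. Thus $\mu\ge K$
is equivalent to $\dim\mathcal O/(I+\mathfrak m^K)\ge K$. This is an upper bound
for the rank of a matrix whose entries are Taylor coefficients of the generators
of $I$.

(2) Here $N=m^\pm=2$, and \eqref{lead} gives $W_j=0$ for $j\le K$. The
substitution defined by $\eta^+(y)=\eta^-(v)=t$ maps $\mathcal O/I$ onto
$\mathbb C\{t\}/(A^+-A^-)$. The dimension of the latter exceeds $K$.

(3) By symmetry we may assume that $m^-$ is odd. Since $\mu=\infty$, the
function $F^+(y)-F^-(v)$ vanishes on a branch of the curve
$\eta^+(y)^{m^+}=\eta^-(v)^{m^-}$. Every branch has a parametrization
$\eta^+=t^{N/m^+}$, $\eta^-=\zeta\,t^{N/m^-}$ with $\zeta^{m^-}=1$. Writing
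$\widetilde F^-(\eta)=\sum b_i\eta^i$, we get
$$
A^+(t)=\sum_i b_i\,\zeta^i\,t^{iN/m^-}.
$$
The left-hand side and the $b_i$ are real. So $\zeta^i$ is real whenever
$b_i\ne0$. A real root of unity of odd order equals $1$. Hence $A^+=A^-$, and
Theorem \ref{ThmA} applies.
\end{proof}

In a family of linear type centers, $\mu=\infty$ for $\varepsilon\ne0$ by (2).
By (1) and continuity, $\mu=\infty$ at $\varepsilon=0$ as well. Then (3) proves
part (b).

For (c), let $\mathcal P_n$ be the affine variety of systems of degree at most
$n$ with $Q^\pm(0,0)=0$ and $Q^\pm_x(0,0)\ne0$. The Taylor coefficients of
$F^\pm$ and $G^\pm$ are regular functions on $\mathcal P_n$. By (1), the sets
$\{\mu\ge K\}$ form a decreasing sequence of Zariski closed subsets, and such a
sequence stabilizes. So there is $K=K(n)\ge n$ such that $\mu\ge K$ implies
$\mu=\infty$ on $\mathcal P_n$.

Given a family as in (c), parts (2) and (1) give $\mu>K$ at $\varepsilon=0$. The
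member $\varepsilon=0$ lies in $\mathcal P_n$, so $\mu=\infty$. By (3) it has a
center. This completes the proof of Theorem \ref{ThmC}. \qed

\subsection{The choice of the perturbation}

In the derivation of the center conditions in \cite{CLTY}, both halves are given
the same linear part $(-\varepsilon^2y,\,x)$. The first example shows that this
choice can miss centers. The second shows that the parity assumption in Theorem
\ref{ThmC} cannot be omitted.

\begin{example}\label{ExMiss}
Consider
$$
(\dot x,\dot y)=
\begin{cases}
(-y^2,\ x-y^2), & \text{if } y>0,\\
(8y^2,\ x-4y^2), & \text{if } y<0.
\end{cases}
$$
Here $G^+=y^3/3$, $F^+=y^2$, $G^-(y)=G^+(2y)$ and $F^-(y)=F^+(2y)$. So the
origin is a center made of two cusps. Take any analytic perturbation in which
both linear parts are $(-\varepsilon^2y,\,x)$. Then
$G^\pm_\varepsilon=\varepsilon^2y^2/2+O(y^3)$ and
$F^\pm_\varepsilon=f^\pm_\varepsilon y^2+O(y^3)$. By Proposition \ref{Prop},
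$f^+_\varepsilon\to1$ and $f^-_\varepsilon\to4$ as $\varepsilon\to0$. Hence
$W_2=2(f^+_\varepsilon-f^-_\varepsilon)/\varepsilon^2\ne0$ for small
$\varepsilon\ne0$. So $V_2\ne0$, whatever nonlinear terms are added.
\end{example}

\begin{example}\label{ExFalse}
Put $p(y)=\varepsilon y+y^2$ and consider
$$
\dot x=-p(y)\,p'(y),\qquad \dot y=x-\operatorname{sgn}(y)\,p(y)^3 .
$$
Then $G^\pm=(\varepsilon y\pm y^2)^2/2$ and $F^\pm=(\varepsilon y\pm y^2)^3$.
For $\varepsilon\ne0$ and small $y>0$, both halves satisfy
$F^\pm=\operatorname{sgn}(\varepsilon)\,(2G^\pm)^{3/2}$. So the origin is a linear
type center. For $\varepsilon=0$ we have $F^\pm=\pm(2G^\pm)^{3/2}$, and the
origin is a stable nilpotent focus of type $(4,4)$.
\end{example}

\begin{remark}\label{RemZ2}
In a $Z_2$-equivariant system, the lower field at $(1,0)$ is determined by the
upper field at $(-1,0)$. Polynomials of degree $2K+1$ interpolate arbitrary
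$K$-jets at two points. So, for a bi-center at $(\pm1,0)$, the family in Theorem
\ref{ThmC}(c) can be chosen $Z_2$-equivariant and of degree at most $2K+1$. The
proof of the converse does not use the degree of the family.

This applies to the cubic systems of \cite{CLTY},
$$
\begin{aligned}
\dot x&=a_{21}(x^2-1)y+(a_{12}x\pm a_{02})y^2+a_{03}y^3,\\
\dot y&=(x^2-1)\big(\tfrac x2+b_{21}y\big)+(b_{12}x\pm b_{02})y^2+b_{03}y^3,
\end{aligned}
\qquad \pm y>0 .
$$
If $a_{02}+|a_{12}|<0$, the point $(1,0)$ is made of two cusps. The recursion
\eqref{rec} gives
$$
G^\pm=\tfrac13|a_{02}\pm a_{12}|\,y^3+O(y^4),\qquad
F^\pm=-(a_{21}+b_{12}\pm b_{02})\,y^2+O(y^3).
$$
Hence the first constant is
$$
W_2=3^{2/3}\left(\frac{a_{21}+b_{12}-b_{02}}{|a_{02}-a_{12}|^{2/3}}
-\frac{a_{21}+b_{12}+b_{02}}{|a_{02}+a_{12}|^{2/3}}\right).
$$
The perturbation used in \cite{CLTY} yields the two equations $b_{02}=0$ and
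$a_{12}(a_{21}+b_{12})=0$, which together are stronger than $W_2=0$.
\end{remark}

\section{The proof of Theorem \ref{ThmD}}

For system \eqref{cubic}, both fields in \eqref{mirror} belong to the family
\begin{equation}\label{bern}
\dot x=-y+bx^3,\qquad \dot y=x^3+axy+2bx^2y,
\end{equation}
and $Z^-$ corresponds to $(a,b)=(0,1)$. We compute the half-return map of
\eqref{bern}. For $x\ne0$, put $w=y/x^2$ and $q(w)=1+aw+2w^2$. Then
$\dot w=x\,q(w)$ and
$$
\frac{d}{dw}\Big(\frac1x\Big)=\frac{w/x-b}{q(w)} .
$$
Define
$$
E(w)=\exp\Big(-\int_0^w\frac{s\,ds}{q(s)}\Big),\qquad
I(a)=\int_0^\infty\frac{E(w)}{q(w)}\,dw .
$$
In each of the two upper quadrants, the function
$$
H=\frac{E(w)}{x}+b\int_0^w\frac{E(s)}{q(s)}\,ds
$$
is a first integral. It equals $1/x$ on the $x$-axis. As $w\to\infty$ we have
$E(w)\sim C_aw^{-1/2}$ with $C_a>0$. So $H$ tends to $\pm C_a/\sqrt y+bI(a)$ as
$x\to0^\pm$ with $y>0$ fixed.

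Along the orbit from $(x_0,0)$, with $x_0>0$ small, $w$ increases from $0$ to
$\infty$. The orbit meets the $y$-axis at the height $y_1$ given by
$C_a/\sqrt{y_1}=1/x_0-bI(a)$, and crosses it. Then $w$ decreases from $\infty$ to
$0$, and the orbit reaches $(x_1,0)$ with $1/x_1=-C_a/\sqrt{y_1}+bI(a)$. The
formula for $H$ shows that the arc shrinks to the origin with $x_0$. Thus the
half-return map exists and satisfies
$$
\frac1{x}+\frac1{\Upsilon(x)}=2b\,I(a).
$$
It follows that the origin of \eqref{cubic} is monodromic, and that it is a
center if and only if
\begin{equation}\label{trans}
b\,I(a)=I(0).
\end{equation}

Let $a\ge1$. Since $E\le1$,
$$
I(a)\le\int_0^a\frac{dw}{1+aw}+\int_a^\infty\frac{dw}{2w^2}
=\frac{\log(1+a^2)}{a}+\frac1{2a}.
$$
On $[0,1]$ we have $E\ge\exp(-1/a)>1/3$ and $q\le1+(a+2)w$. Therefore
$$
I(a)\ge\frac{\log(a+3)}{3(a+2)} .
$$
So $I(a)$ has the exact order $(\log a)/a$ as $a\to\infty$. A positive
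semialgebraic function is asymptotic to a constant times a rational power of
$a$. Hence the curve \eqref{trans} is not semialgebraic.

Finally, suppose that the origin is analytically reversible. Then some analytic
map $(x+y\,\alpha(x,y),\ y\,\beta(x,y))$, with $\kappa=\beta(0,0)>0$, sends the
orbits of $Z^+$ to those of $Z^-$. Conjugate it by
$(x,y)\mapsto(\delta x,\delta^2y)$ and let $\delta\to0$. In the limit, the map
$(x,\kappa y)$ sends the solutions of $(x^3+axy)\,dx+y\,dy=0$ to those of
$x^3dx+y\,dy=0$. This means that $\kappa^2(x^3+axy)=x^3$, so $a=0$. \qed

\section{Conclusion}

We have characterized the centers of analytic switching systems at all
monodromic points with simple contact. Both halves of a center are pull-backs of
one analytic system. The center conditions are algebraic, and the same constants
give the cyclicity of a focus within its type. Every nilpotent center of this
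class is a limit of linear type centers. The generalized Poincar\'e--Lyapunov
method therefore finds all of them, provided that the two linear parts may vary
independently and the perturbation has high enough degree. When the
eigendirection is the switching line, no semialgebraic center criterion exists,
even for cubic systems.

The following questions are not settled here.
\begin{enumerate}
\item The numbers $J(n)$ and $K(n)$ come from the Noetherian property, and we
have no estimate for them. Can they be bounded explicitly?
\item Theorems \ref{ThmA} and \ref{ThmB} reduce the bi-center problem for the
cubic family of Remark \ref{RemZ2} to finitely many algebraic equations. We have
not solved these equations. Does this family have bi-centers with $b_{02}\ne0$?
\item The family in Theorem \ref{ThmC}(a) is analytic, and the polynomial
families in part (c) are centers only up to a finite order. Is every polynomial
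nilpotent center with simple contact a limit of polynomial linear type centers
of bounded degree?
\end{enumerate}

\end{document}
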